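\documentclass[final]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathcal{N}}
\def\RSS{\mathsf{RSS}}
\def\MMSE{\mathsf{MMSE}}
\allowdisplaybreaks

\begin{document}
\title{Fundamentals of Partial Recovery in Sparse Regression with Sublinear Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For regression models in which $k$ out of $p$ i.i.d.\ covariates affect the response, we determine which covariates can be identified from $n$ samples. The answer is the largest set that a multiple access receiver could decode jointly while treating the others as noise. Our main result is a nonasymptotic form of this statement that needs no growth condition on $k$ other than $p/k\to\infty$. It gives the exact sample threshold for partial support recovery with random coefficients, in linear and generalized linear models, and closes the gap between the bounds of Scarlett and Cevher. It also extends the all-or-nothing transition of binary regression to every sublinear sparsity and every noise level. Finally, when $n$ is proportional to $k\log(p/k)$, we show that the minimax risk of sparse linear regression with isotropic Gaussian design is $(1+o(1))\,\sigma^2\big((p/k)^{2k/n}-1\big)$.
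\end{abstract}

\section{Introduction}

Recovering a sparse vector from noisy measurements is a basic task in compressed sensing, variable selection and activity detection. It is well understood that about $k\log(p/k)$ samples are needed at a fixed signal-to-noise ratio (SNR). However, the nonzero coefficients usually differ in size, and at this sample size the weakest of them cannot be found. The natural questions are then how many coefficients can be found, which ones, and at what estimation error. For sublinear sparsity and general coefficients, the answers have been known only up to constant factors.

\subsection{Related Work}
Three lines of work bear on these questions.

First, support recovery has been studied with channel coding tools \cite{Wai,JKR,RG}, and its link to the multiple access channel (MAC) is developed in \cite{JKR}. The closest work is that of Scarlett and Cevher \cite{SC}. For Gaussian coefficients and $k=o(p)$, they give one sufficient and one necessary sample size for missing at most a fraction $\alpha^*$ of the support. The two do not match, and their ratio can exceed six. Bounds of the same form for phase retrieval appear in \cite{TS}.

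Second, exact Bayesian limits are known in special ranges. For $k$ proportional to $p$ they are given by replica formulas \cite{RP,BKM}. For binary signals, Reeves, Xu and Zadik \cite{RXZ} prove an all-or-nothing transition when $k\le p^{1/2-c}$ and the SNR exceeds a large constant. Related transitions for noiseless discrete channels and group testing appear in \cite{NZ,CGH}. Luneau, Barbier and Macris \cite{LBM} find the mutual information of generalized linear models when the coefficients take finitely many values and $k\ge p^{1-c}$ with $c<1/9$. In that range, the variational formula in Theorem~\ref{thm:profile}(i) is theirs.

Third, the minimax risk of sparse linear regression is $(2+o(1))\sigma^2k\log(p/k)/n$ when $n\gg k\log(p/k)$ \cite{SuC,GGWM}. Verzelen \cite{Ver} showed that it grows exponentially in $k\log(p/k)/n$ for smaller $n$, with unmatched constants in the exponent.

Our starting point lies outside this literature. In their study of random access, Dhillon, Huang, Viswanathan and Valenzuela \cite{DHVV} let users draw codebooks from a common pool. The receiver then decodes the largest subset of users whose MAC inequalities hold with the other users treated as noise. This rule goes back to Bettesh and Shamai \cite{BS}, and it is used for achievability with many users in \cite{KP}. We take the columns of the design matrix as codewords and the coefficients as channel gains, and we prove that the same subset is the limit for every estimator. We do not use the converse in \cite{DHVV}, because in our setting the treatment of undecoded users as noise is precisely the step that needs proof.

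\subsection{Contributions}

{\em The recoverable set:} For any i.i.d.\ design and any observation channel satisfying a lower tail condition, we show that the largest decodable set can be recovered and that almost nothing outside it can. The error term is explicit. Splitting competing supports by their intersection with the true one follows \cite{SC}, and comparing the truth with a posterior sample is standard. The lattice argument is classical \cite{Fuj}, and a similar layering governs planted subgraphs \cite{LPRZ}. The new step is to bound the mutual information from both sides by the same submodular function, which pins down the posterior overlap.

{\em Exact thresholds:} For Gaussian designs we obtain the mutual information, the optimal fraction of missed covariates and, in the linear model, the minimum mean squared error (MMSE). The coefficient law may be continuous. For symmetric models we obtain an all-or-nothing transition for all $k=o(p)$.

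{\em Bayesian vs.\ minimax estimation:} Penalized least squares attains the linear model limits without knowing the coefficient law. Combined with the converse, this gives the exact asymptotic minimax risk.

\section{System Model}

\begin{table}
\centering
\caption{Notation Summary}
\begin{tabular}{|c|l|}\hline
\textbf{Notation} & \textbf{Description}\\\hline
$n;\ p;\ k$ & Samples; covariates; active covariates\\\hline
$\ell$ & $\log(p/k)$\\\hline
$T;\ b$ & Support; coefficients\\\hline
$J_b(S)$ & Information per sample left unexplained by $S$\\\hline
$F_r(S)$ & $r|S|+nJ_b(S)$\\\hline
$D_r$ & Largest decodable set at rate $r$\\\hline
$T';\ O$ & Posterior sample of $T$; its overlap with $T$\\\hline
$\Delta$ & Information about $b$ when $T$ is known\\\hline
\end{tabular}
\end{table}

Logarithms are natural, and we assume $\ell=\log(p/k)\ge4$. The support $T=\{t_1<\dots<t_k\}$ is a uniformly random $k$-subset of $[p]$. For $S\subseteq[k]$ we write $T_S=\{t_j:j\in S\}$ and $S^c=[k]\setminus S$. The design $X$ is an $n\times p$ matrix with i.i.d.\ entries, and $b$ is a random parameter. These three objects are independent. Given them, the responses $Y_1,\dots,Y_n$ are independent, with densities
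\[
W_b(y\mid X_{i,t_1},\dots,X_{i,t_k})
\]
relative to a probability measure $\nu$. An estimator sees $(X,Y)$ and knows the law of $b$, but not its value.

The main example is the {\em linear model}
\begin{equation}
Y=X\beta+\sigma Z .
\end{equation}
Here $X$ and $Z$ have standard Gaussian entries, $\beta_{t_j}=b_j$, and $\beta$ vanishes off $T$.

For fixed $b$, let $(\xi_1,\dots,\xi_k,y)$ denote the active covariates and the response of one sample. Let $W_{b,S}(y\mid\xi_S)$ be the density of $y$ given $\xi_S$, and define
\begin{align*}
\imath_S&=\log\frac{W_b(y\mid\xi)}{W_{b,S}(y\mid\xi_S)},\\
J_b(S)&=\E[\imath_S]=I(\xi_{S^c};y\mid\xi_S).
\end{align*}
We assume that $J_b(\emptyset)<\infty$.

\begin{definition}[Decodable set]
A set $S\subseteq[k]$ is decodable at rate $r$ if
\begin{equation}\label{eq:dec}
r|L|\le n\,I(\xi_L;y\mid\xi_{S\setminus L})\quad\text{for all }L\subseteq S .
\end{equation}
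\end{definition}

In the linear model, \eqref{eq:dec} reads
\[
r|L|\le\frac n2\log\Big(1+\frac{\|b_L\|^2}{\sigma^2+\|b_{S^c}\|^2}\Big),
\]
which is the real-valued form of the condition in \cite{DHVV}.

\begin{assumption}[Lower tail]\label{as:tail}
There is $v\ge0$ such that, for all $b$, $S$ and $\lambda\in(0,1/2]$,
\[
\log\E[e^{-\lambda\imath_S}]\le-\lambda(1-\lambda)J_b(S)+\lambda^2v .
\]
\end{assumption}

Let $\Delta=I(b;Y\mid X,T)$. All error terms will be expressed through
\begin{equation}\label{eq:eps}
\epsilon=\frac{7}{\sqrt\ell}+\frac{2nv}{k\ell^{3/2}}+\frac{2\Delta}{k\ell}.
\end{equation}
The next lemma is used to show that $\epsilon$ is small.

\begin{lemma}[Model constants]\label{lem:const}
(a) In the linear model, $J_b(S)=\frac12\log(1+\|b_{S^c}\|^2/\sigma^2)$, Assumption~\ref{as:tail} holds with $v=0$, and
\[
\Delta\le\frac k2\log\Big(1+\frac{n\,\E\|b\|^2}{k\sigma^2}\Big).
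\]
(b) If $\E[\log_+^2W_b(y\mid\xi)]\le M$ for all $b$, then Assumption~\ref{as:tail} holds with $v=M+4$.
\end{lemma}
\begin{proof}
(a) Put $s=\|b_{S^c}\|^2/\sigma^2$. Then $\imath_S=\frac12\log(1+s)+\frac12(R_1^2-R_2^2)$, where $R_1,R_2$ are standard Gaussians with correlation $(1+s)^{-1/2}$. The last term has the law of $\rho UV$, with $\rho^2=s/(1+s)$ and $U,V$ independent standard Gaussians. Hence
\[
\log\E[e^{-\lambda\imath_S}]=-\lambda J_b(S)-\tfrac12\log(1-\lambda^2\rho^2).
\]
By convexity the last term is at most $-\frac{\lambda^2}2\log(1-\rho^2)=\lambda^2J_b(S)$.

Let $\Sigma$ be the covariance of $b$. The Gaussian maximum entropy bound and the concavity of $\log\det$ give $\Delta\le\frac12\log\det(I+n\Sigma/\sigma^2)$. The stated bound follows by the inequality of arithmetic and geometric means.

(b) Write $\imath=\imath_S$. Since $e^{-x}\le1-x+\frac12x^2e^{x_-}$,
\[
\log\E[e^{-\lambda\imath}]\le-\lambda J_b(S)+\tfrac{\lambda^2}2\E[\imath^2e^{\imath_-/2}].
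\]
We have $\E[e^{-\imath}]\le1$ and $x^2e^{x/2}\le3e^x$ for $x\ge0$, so the event $\imath<0$ contributes at most $3$ to the last expectation. Next, $\imath_+\le\log_+W_b+\log_+(1/W_{b,S})$. Because $\E[1/W_{b,S}]\le1$, the second term has tail at most $e^{-t}$. Therefore $\E[\imath_+^2]\le2M+4$.
\end{proof}

\section{The Recoverable Set}

This section contains the general result. We first describe the largest decodable set as the solution of an optimization problem, and then show that the posterior solves the same problem.

\subsection{Problem Formulation}
For fixed $b$ and $r>0$, define
\[
F_r(S)=r|S|+nJ_b(S).
\]
This is the cost of naming the members of $S$ at $r$ nats each and leaving the other covariates unexplained.

\begin{lemma}[Largest decodable set]\label{lem:lattice}
The function $F_r$ has a largest minimizer $D_r$. This set is decodable at rate $r$ and contains every set that is decodable at rate $r$. Moreover, for $\eta\in(0,1)$, $D_\pm=D_{(1\pm\eta)\ell}$ and every $S$,
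\begin{equation}\label{eq:stab}
F_\ell(S)-\min F_\ell\ge\eta\ell\,\max\{|S\setminus D_-|,\ |D_+\setminus S|\}.
\end{equation}
\end{lemma}
\begin{proof}
Since the $\xi_j$ are independent, for $j\notin S$ the difference $J_b(S)-J_b(S\cup\{j\})$ equals $I(\xi_j;y,\xi_S)$, which increases with $S$. Thus
\begin{equation}\label{eq:sub}
F_r(S\cup D)+F_r(S\cap D)\le F_r(S)+F_r(D)
\end{equation}
for all $S$ and $D$. In particular, the union of two minimizers is a minimizer.

Condition \eqref{eq:dec} says that $F_r(S)\le F_r(S\setminus L)$ for all $L\subseteq S$, so $D_r$ is decodable. If $S$ is decodable, then $F_r(S)\le F_r(S\cap D_r)$. By \eqref{eq:sub}, $S\cup D_r$ is then a minimizer, and so $S\subseteq D_r$.

For $r=(1-\eta)\ell$, \eqref{eq:sub} and the minimality of $D_-$ give $F_r(S)\ge F_r(S\cap D_-)$. Equivalently,
\[
F_\ell(S)\ge F_\ell(S\cap D_-)+\eta\ell|S\setminus D_-|.
\]
For $r=(1+\eta)\ell$ we get $F_r(S)\ge F_r(S\cup D_+)$ in the same way, that is, $F_\ell(S)\ge F_\ell(S\cup D_+)+\eta\ell|D_+\setminus S|$.
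\end{proof}

\subsection{Mutual Information}
Let $(T',b')$ be drawn from the posterior given $(X,Y)$, conditionally independently of $(T,b)$. Define
\begin{align*}
O&=\{j\in[k]:t_j\in T'\},\\
\mathcal I&=I(T,b;Y\mid X),\qquad \bar F=\E[\min F_\ell].
\end{align*}

\begin{lemma}[Two-sided bound]\label{lem:info}
Under Assumption~\ref{as:tail}, for every $\lambda\in(0,1/2]$,
\begin{align}
\mathcal I&\le\bar F+\Delta+(1+\log2)k,\label{eq:up}\\
\mathcal I&\ge(1-\lambda)\E[F_\ell(O)]-\lambda nv-(2+\lambda^{-1})k\log2.\label{eq:low}
\end{align}
\end{lemma}
\begin{proof}
Let $\Xi$ be the $n\times k$ matrix of active columns. Write $W$ and $W_S$ for the products of $W_b$ and $W_{b,S}$ over the $n$ samples, evaluated at the data.

For \eqref{eq:up}, take $S=D_\ell$, which is a function of $b$, and put $A=T_S$. Let $R$ be the conditional density of $Y$ given $(\Xi_S,S)$. It is determined by $(X,A,S)$. Then
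\begin{align*}
\mathcal I&\le H(A,S)+I(T,b;Y\mid X,A,S)\\
&\stackrel{(a)}{\le}H(A,S)+\E\log(W/R)\\
&=H(A,S)+n\E[J_b(S)]+I(b;Y\mid\Xi_S,S)\\
&\stackrel{(b)}{\le}H(A,S)+n\E[J_b(S)]+\Delta .
\end{align*}
Here $(a)$ holds because replacing the true output density by any other one can only increase the expectation. For $(b)$, the independence of $\Xi$ and $b$ gives
\[
I(b;Y\mid\Xi_S,S)\le I(b;Y\mid\Xi,S)\le I(b;Y\mid\Xi)=\Delta.
\]
Finally, $\log\binom ps\le s\log(ep/s)\le s\ell+k$ for $s\le k$. Hence $H(A,S)\le k\log2+\ell\,\E|S|+k$.

For \eqref{eq:low}, draw $(\tilde T,\tilde b)$ from the prior, independently of everything else. Given $T$, define
\[
\pi_S=\P(\tilde T\cap T=T_S)\le(k/p)^{|S|}.
\]
Let $Q_S$ be the likelihood of $Y$ under $(\tilde T,\tilde b)$, averaged conditionally on $\tilde T\cap T=T_S$. The density of $Y$ given $X$ is $P=\sum_S\pi_SQ_S$, and
\[
\P(O=S\mid T,b,X,Y)=\pi_SQ_S/P .
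\]
Consequently $\mathcal I=\E\log(W/P)$ is the expectation of
\begin{equation}\label{eq:four}
\log\frac1{\pi_O}+\log\frac{\pi_OQ_O}{P}+\log\frac{W_O}{Q_O}+\log\frac{W}{W_O}.
\end{equation}
The first term is at least $\ell|O|$. The second has mean $-H(O\mid T,b,X,Y)\ge-k\log2$.

For the other two terms we use the following fact. If $G_S\ge0$ and $\E[G_S]\le1$ for each fixed $S$, then $\E\log G_O\le\log\sum_S\E[G_S]\le k\log2$.

The function $Q_S$ is a probability density in $Y$ that does not involve the columns in $T\setminus T_S$. Given $(T,b)$ and all the other columns, the true density of $Y$ is $W_S$. Hence $\E[Q_S/W_S]\le1$, and the third term has mean at least $-k\log2$.

By Assumption~\ref{as:tail}, the fact also applies to
\[
G_S=(W_S/W)^\lambda\exp\{n\lambda(1-\lambda)J_b(S)-n\lambda^2v\}.
\]
So the fourth term has mean at least $(1-\lambda)n\E[J_b(O)]-\lambda nv-\lambda^{-1}k\log2$. Adding the four bounds proves \eqref{eq:low}.
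\end{proof}

\subsection{Optimal Support Recovery}

\begin{theorem}[Recoverable set]\label{thm:main}
Under Assumption~\ref{as:tail}, let $\eta\in(0,1)$ and $D_\pm=D_{(1\pm\eta)\ell}$. Then:
\begin{enumerate}
\item[(i)] $|\mathcal I-\bar F|\le\epsilon k\ell$.
\item[(ii)] The posterior sample satisfies
\[
\E|D_+\setminus O|\le\epsilon k/\eta,\qquad\E|O\setminus D_-|\le\epsilon k/\eta .
\]
\item[(iii)] Every estimator $\hat A\subseteq[p]$ with $|\hat A|\le m$ satisfies
\[
\E\big|\hat A\cap(T\setminus T_{D_-})\big|\le\sqrt{mk\epsilon/\eta}.
\]
\end{enumerate}
\end{theorem}

Part (ii) is the achievability statement, with $T'$ as the estimator, and part (iii) is the converse.

\begin{proof}
{\bf (Achievability)} Take $\lambda=\ell^{-1/2}$ in Lemma~\ref{lem:info}. Note that $\bar F\le F_\ell([k])=k\ell$ and $F_\ell(O)\ge\min F_\ell$. Part (i) follows directly. Comparing \eqref{eq:up} with \eqref{eq:low} gives
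\begin{align*}
(1-\lambda)\big(\E[F_\ell(O)]-\bar F\big)
&\le\lambda k\ell+\lambda nv+\Delta\\
&\quad+\big(1+(3+\lambda^{-1})\log2\big)k\\
&\le3.5\,k\sqrt\ell+nv/\sqrt\ell+\Delta ,
\end{align*}
where we used $\sqrt\ell\ge2$. Since $1-\lambda\ge1/2$, we obtain $\E[F_\ell(O)]-\bar F\le\epsilon k\ell$. Part (ii) now follows from \eqref{eq:stab}.

{\bf (Converse)} Let $B=T\setminus T_{D_-}$, and let $B'\subseteq T'$ be the same function of $(T',b')$. Put $\mu_i=\P(i\in B\mid X,Y)$. Then
\begin{align*}
\E|\hat A\cap B|=\E\sum_{i\in\hat A}\mu_i
&\stackrel{(a)}{\le}\Big(m\,\E\sum_{i\in[p]}\mu_i^2\Big)^{1/2}\\
&\stackrel{(b)}{=}\big(m\,\E|B\cap B'|\big)^{1/2}\\
&\stackrel{(c)}{\le}\big(m\,\E|O\setminus D_-|\big)^{1/2},
\end{align*}
where $(a)$ is the Cauchy--Schwarz inequality, $(b)$ holds because $B$ and $B'$ are i.i.d.\ given $(X,Y)$, and $(c)$ uses $B'\subseteq T'$. Part (ii) completes the proof.
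\end{proof}

\begin{corollary}[All or nothing]\label{cor:aon}
Suppose also that $b$ is deterministic and that $W_b$ is symmetric in its $k$ covariates. Let $n^*=k\ell/J_b(\emptyset)$. If $n\ge(1+\eta)n^*$, then $\E|T\setminus T'|\le\epsilon k/\eta$. If $n<(1-\eta)n^*$, then $\E|O|\le\epsilon k/\eta$, and every estimator with $|\hat A|\le k$ has $\E|\hat A\cap T|\le k\sqrt{\epsilon/\eta}$.
\end{corollary}
\begin{proof}
The largest minimizer $D_r$ is invariant under permutations of $[k]$, so it is $\emptyset$ or $[k]$. It is $[k]$ exactly when $rk\le nJ_b(\emptyset)$.
\end{proof}

\begin{remark}[Binary regression and group testing]\label{rem:binary}
In the linear model with all $b_j=a$, we have $v=\Delta=0$ and
\[
\epsilon=\frac7{\sqrt\ell},\qquad n^*=\frac{2k\log(p/k)}{\log(1+ka^2/\sigma^2)} .
\]
In addition, $\MMSE=\E\|\beta\|^2-\E\langle\beta,\beta'\rangle=a^2(k-\E|O|)$, where $\beta'$ is the posterior sample. The transition of \cite{RXZ} therefore holds for every $k=o(p)$ and every $\sigma>0$. If instead the response takes values in a fixed finite set, Lemma~\ref{lem:const}(b) with uniform $\nu$ gives $\epsilon\to0$ whenever $\ell\to\infty$ and $n=O(k\ell)$. This covers noisy group testing with a Bernoulli design.
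\end{remark}

\section{Regression with Gaussian Design}

We now evaluate Theorem~\ref{thm:main} for coefficients of unequal size. Throughout this section $X$ is standard Gaussian, and
\begin{equation}\label{eq:regime}
\ell\to\infty,\qquad n/(k\ell)\to\delta\in(0,\infty).
\end{equation}
In particular $k=o(n)$. In the linear model we normalize $\sigma=1$.

\subsection{A Decoder without a Prior}
In the linear model, the minimization of $F_r$ can be carried out from the data. Fix $\eta\in(0,1)$, put $r=(1+\eta)\ell$, and define
\begin{equation}\label{eq:pls}
\hat\beta\in\arg\min_{\|u\|_0\le k}\Big\{r\|u\|_0+\frac n2\log\|Y-Xu\|^2\Big\}.
\end{equation}
This is a variant of the risk inflation criterion \cite{FG}. Its analysis is given in Appendix~\ref{app:pls}.

\begin{theorem}[Penalized least squares]\label{thm:pls}
Assume \eqref{eq:regime}, and let $\hat A$ be the support of $\hat\beta$. For every fixed $(T,b)$ there is an event $\mathcal G$ on which $|\hat A\setminus T|=o(k)$ and
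\begin{equation}\label{eq:oracle}
r|\hat A|+\frac n2\log\big(1+\|\hat\beta-\beta\|^2\big)\le\min F_r+o(n).
\end{equation}
Moreover, $\P(\mathcal G)\to1$ and $\E[\|\hat\beta-\beta\|^2\mathbf 1_{\mathcal G^c}]\to0$. All of these estimates are uniform in $(T,b)$.
\end{theorem}

\subsection{Exact Thresholds}

\begin{assumption}[Coefficient profile]\label{as:prof}
We have $k\to\infty$. For each $\alpha\in[0,1]$, the sum $G_b(\alpha)$ of the $\lfloor\alpha k\rfloor$ smallest values $b_j^2$ converges in probability to $g(\alpha)$, where $g$ is continuous.
\end{assumption}

This holds if the variables $\sqrt k\,b_j$ are i.i.d.\ with a fixed law of finite variance. In that case $g$ is the integral of the quantile function of $kb_1^2$.

\begin{assumption}[Channel]\label{as:chan}
One of the following holds.
\begin{enumerate}
\item[(L)] The model is linear and $\E\|b\|^2$ is bounded.
\item[(G)] We have $W_b(y\mid\xi)=f(\langle b,\xi\rangle,y)$ for a fixed $f$ and $\nu$, with $\frac12\le\|b\|^2\le2$. For $U\sim\N(0,2)$,
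\[
M_0=\E\int f(U,y)\log_+^2f(U,y)\,\nu(dy)<\infty .
\]
\end{enumerate}
\end{assumption}

Case (G) includes one-bit and logistic observations. With $\nu$ a Cauchy law, it also includes real phase retrieval in Gaussian noise. If $g(1)=1$, the norm condition can be imposed by conditioning on an event whose probability tends to one. This does not affect part (ii) of the theorem below.

Let $V_1,V_2$ be independent standard Gaussians, and let $y$ be the channel output for the input $\sqrt qV_1+\sqrt sV_2$. Put $J(q,s)=I(V_2;y\mid V_1)$, so that $J_b(S)=J(\|b_S\|^2,\|b_{S^c}\|^2)$. In case (L), $J(q,s)=\frac12\log(1+s)$. The following lemma is proved in Appendix~\ref{app:glm}.

\begin{lemma}[Regularity]\label{lem:glm}
Under \eqref{eq:regime} and Assumptions~\ref{as:prof} and~\ref{as:chan}, we have $\epsilon\to0$. In case (G), $J$ is continuous on $\{q,s\ge0,\ \frac12\le q+s\le2\}$.
\end{lemma}

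Define the information carried by the weakest fraction $\alpha$ of the coefficients, and the associated cost, by
\begin{align*}
h(\alpha)&=J\big(g(1)-g(\alpha),\,g(\alpha)\big),\\
\varphi(\alpha)&=1-\alpha+\delta h(\alpha).
\end{align*}
Let $\underline\alpha$ and $\overline\alpha$ be the smallest and the largest minimizer of $\varphi$ on $[0,1]$. They coincide for all but countably many $\delta$, because both are slopes, up to sign, of the concave function $c\mapsto\min_\alpha\{h(\alpha)-c\alpha\}$ at $c=1/\delta$.

\begin{theorem}[Exact limits]\label{thm:profile}
Under \eqref{eq:regime} and Assumptions~\ref{as:prof} and~\ref{as:chan}:
\begin{enumerate}
\item[(i)] $\mathcal I/(k\ell)\to\min\varphi$.
\item[(ii)] For every $\gamma>0$, $\P(|T\setminus T'|\le(\overline\alpha+\gamma)k)\to1$. Every estimator with $|\hat A|=O(k)$ has $\P(|T\setminus\hat A|\ge(\underline\alpha-\gamma)k)\to1$.
\item[(iii)] In case (L), every limit point of the MMSE of $\beta$ lies in $[g(\underline\alpha),g(\overline\alpha)]$.
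\end{enumerate}
\end{theorem}
\begin{proof}
The convergence in Assumption~\ref{as:prof} is uniform in $\alpha$, because $G_b$ is monotone and $g$ is continuous. For fixed $q+s$, the function $J(q,s)$ is nondecreasing in $s$ by data processing. So among sets of a given size, $J_b$ is smallest on the strongest coefficients. Hence, for each fixed $c>0$ and uniformly in $0\le j\le k$,
\begin{equation}\label{eq:unif}
\min_{|S|=k-j}\frac{F_{c\ell}(S)}{k\ell}=\varphi_c(j/k)+o_P(1),
\end{equation}
where $\varphi_c(\alpha)=c(1-\alpha)+\delta h(\alpha)$. Since $0\le\min F_\ell\le k\ell$, part (i) follows from Theorem~\ref{thm:main}(i) and Lemma~\ref{lem:glm}.

By continuity and compactness, we can choose $\eta$ so small that all minimizers of $\varphi_{1\pm\eta}$ lie in $[\underline\alpha-\gamma/3,\overline\alpha+\gamma/3]$. By \eqref{eq:unif}, with probability tending to one,
\begin{equation}\label{eq:size}
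1-|D_\pm|/k\in[\underline\alpha-\gamma/2,\ \overline\alpha+\gamma/2].
\end{equation}

{\bf (Converse)} Theorem~\ref{thm:main}(iii) gives $|\hat A\cap T|\le|D_-|+o_P(k)$. Together with \eqref{eq:size}, this proves the second half of (ii).

For the MMSE, the pairs $(\beta,\beta')$ and $(\beta',\beta)$ have the same law. Therefore
\[
\E\langle\beta,\beta'\rangle\le\tfrac12\E\sum_{i\in T\cap T'}(\beta_i^2+\beta_i'^2)=\E\|b_O\|^2 .
\]
It follows that $\MMSE\ge\E\|b_{O^c}\|^2\ge\E[G_b(1-|O|/k)]$. The converse just proved applies to $\hat A=T'$. So Fatou's lemma gives $\liminf\MMSE\ge g(\underline\alpha)$.

{\bf (Achievability)} Theorem~\ref{thm:main}(ii) gives $|O|\ge|D_+|-o_P(k)$. Together with \eqref{eq:size}, this proves the first half of (ii).

For the MMSE, use the decoder \eqref{eq:pls}. Put $\hat\alpha=|T\setminus\hat A|/k$ and $d=\|\hat\beta-\beta\|^2$, so that $d\ge g(\hat\alpha)-o_P(1)$. By \eqref{eq:oracle} and \eqref{eq:unif},
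\[
(1+\eta)(1-\hat\alpha)+\tfrac\delta2\log(1+d)\le\min\varphi_{1+\eta}+o_P(1).
\]
The left side is at least $\varphi_{1+\eta}(\hat\alpha)-o_P(1)$. Hence $\hat\alpha$ approaches the set of minimizers of $\varphi_{1+\eta}$, and $d=g(\hat\alpha)+o_P(1)$. On $\mathcal G$, $d$ is bounded by a constant because $\min F_r\le rk$. The contribution of $\mathcal G^c$ vanishes. Letting $\eta\to0$ gives $\limsup\MMSE\le g(\overline\alpha)$.
\end{proof}

In the partial recovery problem of \cite{SC}, the estimator outputs $k$ indices and fails if it misses more than $\alpha^*k$ members of $T$. Let $\breve h$ be the greatest convex minorant of $h$ on $[0,1]$.

\begin{corollary}[Partial recovery threshold]\label{cor:thr}
In the setting of Theorem~\ref{thm:profile}, fix $\alpha^*\in(0,1)$. If $\delta\,\breve h'(\alpha^*-)>1$, the optimal failure probability tends to zero. If $\delta\,\breve h'(\alpha^*+)<1$, it tends to one. In particular, if $h$ is differentiable on $(0,1)$, the threshold is
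\begin{equation}\label{eq:thr}
n=\frac{k\log(p/k)}{\breve h'(\alpha^*)} .
\end{equation}
\end{corollary}
\begin{proof}
Every minimizer of $\delta h(\alpha)-\alpha$ also minimizes the convex function $\delta\breve h(\alpha)-\alpha$. The two conditions therefore give $\overline\alpha<\alpha^*$ and $\underline\alpha>\alpha^*$, respectively, and Theorem~\ref{thm:profile}(ii) applies. If $h$ is differentiable, then $\breve h$ has no corner at an interior point where it touches $h$, and it is locally affine at the other interior points.
\end{proof}

\section{Numerical Results}

Consider the linear model with i.i.d.\ coefficients $b_j\sim\N(0,c/k)$, so that $c$ is the SNR. Let $\phi$ and $\Phi$ be the standard Gaussian density and distribution function, and put $t=\Phi^{-1}((1+\alpha)/2)$. Then
\[
g(\alpha)=c\,(\alpha-2t\phi(t)),\qquad h(\alpha)=\tfrac12\log(1+g(\alpha)).
\]
By \cite[Corollary~2]{SC}, the threshold value of $\delta$ lies between
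\[
\max_{\alpha^*\le\alpha\le1}\frac{\alpha-\alpha^*}{h(\alpha)}\qquad\text{and}\qquad\max_{\alpha^*\le\alpha\le1}\frac{\alpha}{h(\alpha)} .
\]
Table~\ref{tab:num} evaluates these two expressions and \eqref{eq:thr}. The entries are values of the limiting formulas and do not come from simulation.

\begin{table}
\centering
\caption{Threshold for $n/(k\log(p/k))$ at $\alpha^*=0.1$}\label{tab:num}
\begin{tabular}{|c|c|c|c|}\hline
\textbf{SNR} & \textbf{Necessary \cite{SC}} & \textbf{Exact} & \textbf{Sufficient \cite{SC}}\\\hline
0 dB & 56.2 & 127 & 381\\\hline
10 dB & 5.67 & 12.7 & 38.2\\\hline
20 dB & 0.613 & 1.33 & 3.91\\\hline
40 dB & 0.195 & 0.214 & 0.217\\\hline
\end{tabular}
\end{table}

In the first three rows, $\breve h$ touches $h$ at $\alpha^*$, and the threshold is $2(1+g(\alpha^*))/g'(\alpha^*)$. Neither earlier bound is tight there. Indeed, $g(\alpha)\sim c\pi\alpha^3/6$ for small $\alpha$. As $c\to0$ and then $\alpha^*\to0$, the sufficient condition is therefore too large by a factor of $3$, and the necessary condition is too small by a factor of $9/4$. In the last row, $\alpha^*$ lies under a chord of $\breve h$ that spans almost all of $[0,1]$. Nearly the whole support then becomes recoverable at once.

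\section{Bayesian Versus Minimax Estimation}

The previous sections fixed a law for the coefficients. We now let the signal be an arbitrary $k$-sparse vector, with no bound on its norm.

\begin{theorem}[Minimax risk]\label{thm:minimax}
In the linear model, under \eqref{eq:regime},
\[
\inf_{\hat\beta}\ \sup_{\|\beta\|_0\le k}\ \frac{\E\|\hat\beta-\beta\|^2}{\sigma^2}\ \longrightarrow\ e^{2/\delta}-1 .
\]
\end{theorem}
\begin{proof}
By scaling, we may take $\sigma=1$.

{\bf (Converse)} Fix $\eta\in(0,1/2)$. Let $T$ be uniform, and let all $b_j=a$, where $ka^2=e^{2(1-2\eta)/\delta}-1$. Then $n/n^*\to1-2\eta$. By Corollary~\ref{cor:aon} and Remark~\ref{rem:binary}, the Bayes risk is eventually at least $ka^2(1-7/(\eta\sqrt\ell))$. The minimax risk is at least the Bayes risk, and $\eta$ is arbitrary.

{\bf (Achievability)} Since $\min F_r\le rk$, \eqref{eq:oracle} gives
\[
\|\hat\beta-\beta\|^2\le e^{2(1+\eta)/\delta}-1+o(1)
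\]
on $\mathcal G$, uniformly in $\beta$. The contribution of $\mathcal G^c$ vanishes uniformly, and $\eta$ is again arbitrary.
\end{proof}

For large $\delta$ the limit is close to $2/\delta$, in agreement with \cite{SuC,GGWM}. For small $\delta$ it identifies the constant in the exponential growth found in \cite{Ver}. The least favorable signals have equal coefficients that are just too weak to be decoded jointly.

\section{Conclusion}
We showed that the covariates that can be identified in a sparse model with i.i.d.\ design form the largest decodable set of an associated MAC. This gives the exact threshold for partial support recovery, the MMSE and the minimax risk at sample sizes proportional to $k\log(p/k)$, throughout the sublinear range.

Several questions remain. Our estimators take exponential time in general, and we make no claim about efficient algorithms. The converse uses the independence of the entries of $X$, so it does not apply to correlated or optimized designs. Finally, the results are of first order, and the relative error $O(\ell^{-1/2})$ in \eqref{eq:eps} may not be optimal.

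\appendices
\section{Proof of Theorem~\ref{thm:pls}}\label{app:pls}
Put $\tau=k\sqrt\ell$, so that $k\le\tau=o(n)$ and $\tau\to\infty$. The constants below depend only on $\eta$ and $\delta$, and $n$ is taken large. Let $\RSS(A)$ be the least squares residual sum of squares on the columns in $A$. We will use
\begin{equation}\label{eq:count}
\sum_{B\subseteq[p]}(Ce^{-\ell})^{|B|}=(1+Ck/p)^p\le e^{Ck}.
\end{equation}

{\em False indices.} Fix $A\subseteq T$ and $B\subseteq[p]\setminus T$ with $|A|+|B|\le k$. The columns in $B$ are independent of $Y$ and of the columns in $T$. Adding them one at a time multiplies the residual sum of squares by independent ${\rm Beta}(d/2,1/2)$ variables, each with its own $d\ge n-k$. Let $\theta=(1+\eta/2)^{-1}$. The moment of order $-\theta n/2$ of such a variable is
\[
\frac{\Gamma(\frac{d+1}2)\,\Gamma(\frac{d-\theta n}2)}{\Gamma(\frac d2)\,\Gamma(\frac{d+1-\theta n}2)}\le\sqrt{\frac d{d-\theta n-1}}\le C_1 .
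\]
Here we used $\sqrt{x-1/2}\le\Gamma(x+1/2)/\Gamma(x)\le\sqrt x$, which follows from log-convexity. By \eqref{eq:count},
\[
\E\sum_{A,B}e^{-\ell|B|}\Big(\frac{\RSS(A)}{\RSS(A\cup B)}\Big)^{\theta n/2}\le e^{(C_1+1)k}.
\]
Outside an event of probability $e^{-\tau}$, every term is thus at most $e^{(C_1+2)\tau}$. Let $\hat B=\hat A\setminus T$. Comparing $\hat\beta$ with the least squares fit on $\hat A\cap T$ gives
\begin{align*}
(1+\eta)\ell|\hat B|&\le\frac n2\log\frac{\RSS(\hat A\cap T)}{\RSS(\hat A)}\\
&\le(1+\eta/2)\big(\ell|\hat B|+(C_1+2)\tau\big).
\end{align*}
Hence $|\hat B|\le C_2\tau/\ell=o(k)$.

{\em Near isometry.} By \eqref{eq:count}, there are at most $e^{(C_2+1)\tau}$ sets $B\subseteq[p]\setminus T$ with $|B|\le\min(k,C_2\tau/\ell)$. For each of them, $[X_{T\cup B},Z]$ is a standard Gaussian matrix with $d\le2k+1$ columns. By \cite[Theorem~II.13]{DS}, all its singular values lie within $\sqrt d+t$ of $\sqrt n$, except with probability at most $2e^{-t^2/2}$. Take $t^2=2(C_2+2)\tau$. Outside an event of probability $2e^{-\tau}$,
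\[
\|Y-Xu\|^2=(1+o(1))\,n\,(1+\|u-\beta\|^2)
\]
uniformly over all $u$ supported on any such $T\cup B$.

Let $\mathcal G$ be the complement of the two exceptional events. On $\mathcal G$, the last display applies to $\hat\beta$ and to the restriction of $\beta$ to any $T_S$. Comparing their objective values in \eqref{eq:pls} gives \eqref{eq:oracle}.

{\em The exceptional event.} Comparing $\hat\beta$ with $\beta$ in \eqref{eq:pls} always gives $\|Y-X\hat\beta\|\le e^{rk/n}\|Z\|$. So $\|X(\hat\beta-\beta)\|\le C_3\|Z\|$.

For a $k$-set $B\subseteq[p]\setminus T$ and $j\in T\cup B$, consider the squared distance from column $j$ to the span of the other columns in $T\cup B$. It has the $\chi^2_{n-2k+1}$ law. Let $\kappa$ be the minimum over all $e^{O(n)}$ pairs $(B,j)$. Every coordinate of $\hat\beta-\beta$ then has square at most $C_3^2\|Z\|^2/\kappa$, so
\[
\|\hat\beta-\beta\|^2\le2kC_3^2\|Z\|^2/\kappa .
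\]
For $m=\lfloor n/4\rfloor$ we have
\[
\E\big[(n/\chi^2_{n-2k+1})^m\big]=\prod_{i=1}^m\frac n{n-2k+1-2i}\le4^m .
\]
Summing over the pairs gives $\E[(n/\kappa)^m]\le C_4^m$. As $Z$ is independent of $\kappa$, we get $\E\|\hat\beta-\beta\|^4=O(k^2)$. By Cauchy--Schwarz, the contribution of $\mathcal G^c$ is $O(ke^{-\tau/2})\to0$.\hfill$\square$

\section{Proof of Lemma~\ref{lem:glm}}\label{app:glm}
In case (L), Lemma~\ref{lem:const}(a) gives $v=0$ and $\Delta=O(k\log\ell)$, so $\epsilon\to0$.

Now consider case (G), and write $\mathsf g_\rho=\N(0,\rho)$. For $\rho\in[\frac12,2]$ we have $\mathsf g_\rho\le2\mathsf g_2$. So Lemma~\ref{lem:const}(b) applies with $M=2M_0$, and $v$ is bounded.

{\em Continuity.} Define $f_{q,s}(x,y)=\E[f(\sqrt qx+\sqrt sV_2,y)]$ and
\[
\Psi(q,s)=\int f_{q,s}\log f_{q,s}\;d(\mathsf g_1\otimes\nu).
\]
Then $J(q,s)=\Psi(q+s,0)-\Psi(q,s)$.

The linear map $f\mapsto f_{q,s}$ has norm at most $2$ from $L^1(\mathsf g_2\otimes\nu)$ to $L^1(\mathsf g_1\otimes\nu)$. Its value is continuous in $(q,s)$ when $f$ is a finite sum of products of a bounded continuous function of the input and an integrable function of $y$. Such sums are dense, so $f_{q,s}$ is continuous in $L^1$ for our $f$ as well.

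The function $x\log_+^2x$ is convex. By Jensen's inequality, $\int f_{q,s}\log_+^2f_{q,s}\le2M_0$. Hence the family $f_{q,s}\log f_{q,s}$ is uniformly integrable, and $\Psi$ and $J$ are continuous.

{\em The bound $\Delta=o(n)$.} Fix $s_0\in(0,1/4)$ and $\zeta\in(0,1)$. The ball of radius $2$ in $\mathbb R^k$ has a $\zeta$-net with at most $(5/\zeta)^k$ points. Since $k\ge2$, there is a vector $c$ with $b-c\perp c$ and $\|b-c\|^2=s_0$. Let $\tilde b$ be the first net point within $\zeta$ of such a $c$.

For one sample, put $U=\langle b,\xi\rangle$ and $\tilde U=\langle\tilde b,\xi\rangle$. For fixed $b$, the law of $U$ given $\tilde U$ is $\N(a\tilde U,s)$. As $\zeta\to0$, we have $(a,s)\to(1,s_0)$ uniformly in $k$ and $b$.

Reveal $\tilde b$, and use as reference density for each response the channel output under the input law $\N(\tilde U,s_0)$. The chain rule and data processing give
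\begin{align*}
\Delta&\le k\log(5/\zeta)+n\,\E\big[J(\|b\|^2-s,s)\big]\\
&\quad+n\,\E\,D\big(\N(a\tilde U,s)\,\big\|\,\N(\tilde U,s_0)\big).
\end{align*}
Divide by $n$ and use $k=o(n)$. Then let $\zeta\to0$, and finally $s_0\to0$. Since $J$ is uniformly continuous and $J(q,0)=0$, we obtain $\Delta/n\to0$. By \eqref{eq:eps} and \eqref{eq:regime}, $\epsilon\to0$.\hfill$\square$

\end{document}
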